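# A Subtracted Dispersive Bound for the Non-Local Form Factors in Exclusive $b\to s\mu^+\mu^-$ Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the dispersive bound that underlies the Standard Model predictions for $B\to K^{(*)}\mu^+\mu^-$ and $B_s\to\phi\mu^+\mu^-$ of Gubernari, Reboud, van Dyk and Virto. At the order at which it is known, their bound is generated entirely by the part of the charm loop that is proportional to local form factors. We subtract this part at the operator level and calculate the moment of the remainder, which starts at order $\alpha_s$. At this order it lies between $3.0\times10^{-7}$ and $5.5\times10^{-7}\,\mathrm{GeV}^{-2}$, compared with $1.81\times10^{-4}\,\mathrm{GeV}^{-2}$ before the subtraction. Under the same type of duality assumption, the bound is therefore more than 300 times stronger. We combine it with an extrapolation formula that involves no truncated series. For any given limit on the subthreshold cut, the extrapolation error of the $B\to K$ non-local form factor falls to about one third of the smallest worst-case error that the unsubtracted bound permits.

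## 1 Introduction

The measured rates and angular distributions of exclusive $b\to s\mu^+\mu^-$ decays have disagreed with Standard Model (SM) predictions for more than a decade. The preferred explanation beyond the SM is a shift of the Wilson coefficient $C_9$ by about $-1$. The charm loop contributes to the same amplitude, so the interpretation of the data depends on how well the non-local form factors (FFs) that describe it are bounded.

These FFs were treated in QCD factorization in Ref. [3] and in a light-cone operator product expansion (OPE) in Ref. [4]. An analytic parametrization that connects spacelike $q^2$ to the charmonium poles followed in Ref. [5]. Gubernari, van Dyk and Virto derived a dispersive bound for it [2]. On this basis Gubernari, Reboud, van Dyk and Virto (GRvDV) obtained SM predictions in which the non-local uncertainty is parametric [1]. The strength of their bound is set by one number,

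$$\chi^{\rm OPE}=(1.81\pm0.02)\times10^{-4}\ \mathrm{GeV}^{-2}. \tag{1.1}$$

Later work has concentrated on the analytic structure. The bound covers only the part of the cut above the $BM$ pair-production threshold, where $M$ is the final-state meson, and by itself it does not control the truncation error [9, 10]. Gopal and Gubernari add a separately estimated contribution $\Delta\chi$ from the rest of the cut [9]. Simula and Vittorio impose the two contributions as separate constraints [10]. A recent application to local FFs is Ref. [11]. Anomalous thresholds [12, 13] have been included in the conformal map [9] and identified in the partonic calculation [14]. To our knowledge, Eq. (1.1) remains the only calculated constant for the non-local FFs.

Here we reduce this constant. Equation (1.1) is computed with the local OPE [6, 7], whose leading term is a sum of local currents. It therefore measures a contribution that is already fixed by the local FFs. We remove that contribution before applying unitarity.

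Our main results are the following.

- The difference between the non-local FFs and their leading-power expression obeys the bound of Ref. [1], with the right-hand side reduced from $1$ to $3.1\times10^{-3}$. We calculate its spectral function at the first non-vanishing order, with full charm-mass dependence.
- For a given $\Delta\chi$, the extrapolation error at low $q^2$ is about three times smaller than the optimum for the double bound of Ref. [10] with Eq. (1.1). For a benchmark $\Delta\chi$, it is about eight times smaller than for the single bound of Ref. [9].

Like those references, we need $\Delta\chi$ as an input. We do not repeat the global fit of Ref. [1].

Several ingredients are known. A function was subtracted inside a dispersive bound in Ref. [15], there to model a subthreshold cut and at the price of a weaker bound. The triangle amplitude is that of Rosenberg and Adler [16], and it is familiar from bremsstrahlung corrections to inclusive decays [17, 18]. The extrapolation formula is a version of the classical two-constants argument for stabilized analytic continuation (see, e.g., Ref. [19]). What is new is the subtracted bound, its moment, and its consequences.

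Section 2 fixes the framework and the assumptions. Section 3 presents the bound and the extrapolation formula. Section 4 compares them with earlier bounds, and Section 5 concludes. The derivations are in the appendices.

## 2 Theoretical Framework

### 2.1 Effective Theory

We follow the conventions of Ref. [1] and keep the operators

$$\mathcal O_1=(\bar s_L\gamma_\mu T^ac_L)(\bar c_L\gamma^\mu T^ab_L),\qquad \mathcal O_2=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),$$

with $C_1=-0.2906$ and $C_2=1.010$. The colour-octet combination is

$$\tilde C\equiv C_2-\frac{C_1}{2N_c}=1.058 .$$

Of the penguin operators, only $\mathcal O_6$ could enter the amplitude calculated below. Its coefficient is about $10^{-3}$ and we neglect it.

We set $m_s=0$, $m_b=4.2\,$GeV and $\alpha_s=0.224$. Our numerical bounds hold for every $m_c\le0.3\,m_b$, which includes the $\overline{\rm MS}$ charm mass at the scale $m_b$.

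### 2.2 Non-Local Form Factors

The non-local FFs $\mathcal H_{c,\lambda}$ parametrize the $\bar B\to M$ matrix elements of $-q^2O^\mu/(16\pi^2)$, where

$$O^\mu=-\frac{16\pi^2}{q^2}\,iQ_c\int d^4x\,e^{iq\cdot x}\,T\{\bar c\gamma^\mu c(x),(C_1\mathcal O_1+C_2\mathcal O_2)(0)\}. \tag{2.1}$$

The leading-power (LP) term of the OPE is [2, 6, 7]

$$O^\mu_{\rm LP}=\Delta C_9\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)\bar s\gamma_\nu P_Lb-\frac{2im_b}{q^2}\,\Delta C_7\,\bar s\sigma^{\mu\nu}q_\nu P_Rb . \tag{2.2}$$

Here $\Delta C_{7,9}(q^2)$ are the parts of the matching coefficients proportional to $Q_c$. They are known to next-to-leading order (NLO) [8]. The matrix elements of Eq. (2.2) involve only the local FFs:

$$\mathcal H^{\rm LP}_{c,\lambda}=-\frac1{16\pi^2}\Big(\frac{q^2}{2M_B^2}\Delta C_9\,\mathcal F_\lambda+\frac{m_b}{M_B}\Delta C_7\,\mathcal F_{T,\lambda}\Big). \tag{2.3}$$

### 2.3 Dispersive Bound

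For a transverse operator $X^\mu$ and $s=q^2$, define

$$\rho_X(s)=\frac16\sum_\Gamma\int d\Phi_\Gamma\sum_\eta\big|\langle\Gamma|\eta\cdot X|0\rangle\big|^2,\qquad \chi[X]=\frac1\pi\int ds\,\frac{\rho_X(s)}{(s+m_b^2)^3}. \tag{2.4}$$

The $\eta$ are the three polarization vectors orthogonal to $q$. The states $\Gamma$ have the flavour of $b\bar s$ and contain no charm quarks. This restriction is implicit in Refs. [1, 2], where only the two-parton cut is kept. Equation (1.1) is the value of $\chi[O]$ obtained from that cut. Since Eq. (2.4) is a sum of squares, $\sqrt{\chi[X]}$ obeys the triangle inequality.

GRvDV multiply the FFs by outer functions and Blaschke factors. They expand the products in polynomials that are orthonormal on the image of the pair-production cut, an arc of the unit circle. The coefficients satisfy

$$\sum_n\Big\{2|\beta^{B\to K}_{0,n}|^2+\sum_{\lambda=\perp,\parallel,0}\big[2|\beta^{B\to K^*}_{\lambda,n}|^2+|\beta^{B_s\to\phi}_{\lambda,n}|^2\big]\Big\}<1 . \tag{2.5}$$

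Two assumptions enter this inequality, and we make them as well.

**(A1)** The moments (2.4) of the non-local operators can be calculated with quarks and gluons. This requires local duality in the charm channel at the large values of $s$ involved.

**(A2)** The bound applies to both edges of the cut. Unitarity constrains the upper edge, and $\mathcal H_{c,\lambda}$ is not real analytic, so this is a separate assumption. The partonic amplitude of Appendix A has the same modulus on both edges. Without (A2), our results hold for the upper edge, and the exponent $\omega$ of Section 3.2 is halved.

## 3 Theory Predictions

### 3.1 The Subtracted Bound

#### Analysis Setup

We apply Eq. (2.4) to the operator

$$R^\mu\equiv O^\mu-O^\mu_{\rm LP},\qquad \chi^{\rm res}\equiv\chi[R]. \tag{3.1}$$

On the hadronic side, $R^\mu$ has the same Lorentz decomposition as $O^\mu$, with FFs $\mathcal H_{c,\lambda}-\mathcal H^{\rm LP}_{c,\lambda}$. Each exclusive channel therefore enters with the same weight as in Ref. [1].

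On the partonic side, three observations determine the leading term.

1. The on-shell $b\bar s$ amplitude of a conserved current has two Lorentz structures when the strange quark is massless and left-handed. The coefficients $\Delta C_{7,9}$ are defined by matching these structures. Hence $\langle b\bar s|R^\mu|0\rangle=0$, and the two-parton cut is absent.
2. Consider the $b\bar sg$ amplitude at order $g_s$. If the gluon is emitted from the $b$ or $s$ line, the charm loop is a vacuum polarization that depends only on $q^2$. These diagrams cancel exactly against those of $O^\mu_{\rm LP}$.
3. If the gluon is emitted from the charm loop, the loop is a triangle. Only its axial part survives, by Furry's theorem.

At order $\alpha_s$, $\rho_R$ is thus the square of one finite triangle amplitude, integrated over three-body phase space.

#### Results

Let $t$ be the squared mass of the $b\bar s$ pair, and put $y=t/s$ and $u=m_b^2/t$. In Appendix A we derive

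$$\rho_R(s)=\frac{\alpha_sQ_c^2\tilde C^2}{18\pi^2}\,s\int_{m_b^2/s}^1dy\,(1-y)^3(1-u)^2\Big[(2+u)(1+y)|\mathcal T|^2+3u|\mathcal L|^2\Big]. \tag{3.2}$$

The loop functions are

$$\mathcal T=\int_0^1d\xi\,\xi\,\frac s\sigma\,\kappa(\sigma),\qquad \mathcal L=\int_0^1d\xi\,\kappa(\sigma),\qquad \sigma=\xi s+(1-\xi)t, \tag{3.3}$$

where, for $\sigma>4m_c^2$,

$$\kappa(\sigma)=1+\frac{\vartheta-i\pi}{\sinh\vartheta},\qquad \sigma=4m_c^2\cosh^2\frac\vartheta2 . \tag{3.4}$$

There are no soft or collinear divergences. Appendix B bounds the moment analytically from both sides. For $m_c\le0.3\,m_b$ the result at order $\alpha_s$ is

$$\boxed{\,3.0\times10^{-7}\ \mathrm{GeV}^{-2}\le\chi^{\rm res}\le5.5\times10^{-7}\ \mathrm{GeV}^{-2}.\,} \tag{3.5}$$

We use the upper value from now on. It is smaller than $\chi^{\rm OPE}$ by a factor of about 330.

Let $\beta^{\rm LP}_{\lambda,n}$ be the projections of Eq. (2.3) on the polynomials of Ref. [1], with the same outer functions and Blaschke factors. Put $\delta\beta=\beta-\beta^{\rm LP}$. Positivity of Eq. (2.4) and Bessel's inequality give

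$$\boxed{\,\sum_n\Big\{2|\delta\beta^{B\to K}_{0,n}|^2+\sum_{\lambda}\big[2|\delta\beta^{B\to K^*}_{\lambda,n}|^2+|\delta\beta^{B_s\to\phi}_{\lambda,n}|^2\big]\Big\}\le\frac{\chi^{\rm res}}{\chi^{\rm OPE}}<3.1\times10^{-3}.\,} \tag{3.6}$$

The ball of Eq. (2.5) is replaced by one that is centred on the leading-power result and has an 18 times smaller radius. Further channels, such as $\Lambda_b\to\Lambda$, can be added to the left-hand side.

We add four comments.

- **Parity.** For $m_s=0$ the vector and axial $b\bar s$ currents contribute equally to Eq. (3.2), and they produce states of opposite parity. The $B\to K$ and $\lambda=\perp$ FFs are therefore bounded by $\chi^{\rm res}/2$, and so are the $\lambda=\parallel,0$ FFs. We do not use this extra factor of two in any number below.

- **Power corrections.** The gluon condensate contributes without a perturbative gluon, so it could compete with a small $\mathcal O(\alpha_s)$ term. Appendix B shows that it changes $\chi^{\rm res}$ by less than $10^{-8}\,\mathrm{GeV}^{-2}$.

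- **Higher orders.** We have not calculated the $\mathcal O(\alpha_s^2)$ correction. The interval (3.5) does not include an estimate of it.

- **Imperfect subtraction.** A smaller bound is more sensitive to duality violation and to missing orders in the matching. For the current that multiplies $\Delta C_9$, Eq. (2.4) gives at leading order
$$\chi_V=\frac{5/2-3\ln2}{16\pi^2m_b^2}=1.51\times10^{-4}\ \mathrm{GeV}^{-2}.$$
If the subtracted $\Delta C_9$ is wrong by at most $\delta$ on the cut, the triangle inequality gives
$$\sqrt\chi\le\sqrt{\chi^{\rm res}}+\delta\sqrt{\chi_V}. \tag{3.7}$$
An error $\delta=0.06$ doubles the radius. Even for $\delta=0.1$ one finds $\chi\le3.9\times10^{-6}\,\mathrm{GeV}^{-2}$, which is 46 times below Eq. (1.1). An error in $\Delta C_7$ is treated in the same way.

### 3.2 Non-Local Form Factors at Low $q^2$

#### Analysis Setup

A bound on an arc does not by itself limit a function inside the disk [9, 10]. This applies to Eq. (3.6) just as to Eq. (2.5). We therefore do not impose Eq. (3.6) on a truncated polynomial, and we include a limit on the rest of the boundary.

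Let $f$ be a non-local FF, multiplied by suitable kinematic factors. Map its domain, with any anomalous cuts removed, conformally onto the unit disk. Choose the map $z$ such that the point $q^2$ of interest goes to $z=0$.

The unit circle splits into the pair-production part $E$ and the remainder $G$. The latter contains the subthreshold cut and both sides of any anomalous cut. Let $\omega=|E|/2\pi$. The available information has the form

$$\int_E\frac{d\theta}{2\pi}\,|\varphi|^2|f-g|^2\le\chi_E,\qquad \int_G\frac{d\theta}{2\pi}\,|\varphi|^2|f|^2\le\Delta\chi , \tag{3.8}$$

where $\varphi$ is an outer function. The earlier bound has $g=0$ and $\chi_E=\chi^{\rm OPE}$. The new one has $g=f^{\rm LP}$ and $\chi_E=\chi^{\rm res}$. The second inequality is identical in the two cases.

As usual, we assume that $\varphi f$ lies in the Hardy space $H^2$ once its simple poles $z_\psi$, at the $J/\psi$ and $\psi(2S)$, are removed. The remaining inputs are the residues at these poles and the values of $f$ at distinct spacelike points $z_j$.

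#### Results

Appendix C proves that Eq. (3.8) implies

$$f(0)=\sum_jc_jf(z_j)+\sum_\psi c_\psi\operatorname{Res}_{z_\psi}f+T[g]+\epsilon,\qquad|\epsilon|\le r, \tag{3.9}$$

with explicit coefficients $c_j,c_\psi$, an explicit linear functional $T$, and

$$r=\frac{\prod_j|z_j|}{|\varphi(0)|}\Big(\frac{\chi_E}{\omega}\Big)^{\omega/2}\Big(\frac{\Delta\chi}{1-\omega}\Big)^{(1-\omega)/2}. \tag{3.10}$$

For $g=0$, no method that uses these inputs has a smaller worst-case error. With $\chi_E=\chi^{\rm OPE}$, Eq. (3.10) is therefore the best that can be extracted from the earlier bound. It follows that

$$\boxed{\,\frac{r_{\rm new}}{r_{\rm old}}=\Big(\frac{\chi^{\rm res}}{\chi^{\rm OPE}}\Big)^{\omega/2}.\,} \tag{3.11}$$

This ratio does not depend on $\Delta\chi$, on the weight chosen on $G$, or on the spacelike points.

The term $T[f^{\rm LP}]$ is an integral of Eq. (2.3) over $E$. Its integrand is meromorphic away from $[4m_c^2,\infty)$ [8, 14]. By Cauchy's theorem, the path can be replaced by one that runs from the pair-production threshold around $4m_c^2$ and back, plus residues. The local FFs are then needed only below their own threshold, where they are described by the usual $z$ expansion. Their uncertainty is parametric and is not part of $r$.

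## 4 Confrontation with Earlier Bounds

#### Analysis Setup

We take $B\to K\mu^+\mu^-$, where GRvDV find the largest tension. Define the effective shift $\Delta C_9^K$ and a pole-subtracted FF $h$ by

$$f_+\Delta C_9^K=-\frac{32\pi^2M_B^2}{s}\,\mathcal H^{B\to K}_{c,0},\qquad h=\tilde f_+\,\Delta C_9^K,\qquad\tilde f_+=\Big(1-\frac s{M_*^2}\Big)f_+ ,$$

with $M_*=M_{B_s^*}$. Current conservation makes $h$ regular at $s=0$.

Let $s_\pm=(M_B\pm M_K)^2$ and $\lambda_{\rm kin}=(s_+-s)(s_--s)$. The two isospin states contribute $\lambda_{\rm kin}^{3/2}|f_+\Delta C_9^K|^2/(96\pi s^2)$ to $\rho_O$. Since $(1-M_*^2/s)^2<1$ above $s_+$, the subtracted bound implies

$$\int_{s_+}^\infty ds\,W|h-h^{\rm LP}|^2\le\chi^{\rm res},\qquad W=\frac{|\lambda_{\rm kin}|^{3/2}M_*^4}{96\pi^2s^4(s+m_b^2)^3}. \tag{4.1}$$

We use the same weight for $\Delta\chi$ on $[s_D,s_+]$, where $s_D=4M_D^2$, and average over the two edges. As a benchmark we take

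$$\Delta\chi=3\times10^{-6}\ \mathrm{GeV}^{-2}.$$

This is roughly the value for $|h|=1$, that is, for $|\Delta C_9^K|\approx2$ throughout the open-charm region. It is an assumption made for illustration. Amplitude analyses such as Ref. [21] can test it on the physical part of the cut.

We use $M_B=5.279$, $M_K=0.494$, $M_D=1.865$ and $M_*=5.415$ GeV, and take $\tilde f_+$ from the central coefficients of Ref. [1]. We first omit anomalous cuts, as Ref. [1] does. Three treatments are compared:

- **Single:** the bound of Ref. [9], for which $r=\prod_j|z_j|\sqrt{\chi^{\rm OPE}+\Delta\chi}\,/|\varphi(0)|$.
- **Double:** the constraints of Ref. [10], solved optimally by Eq. (3.10) with $\chi^{\rm OPE}$.
- **New:** Eq. (3.10) with $\chi^{\rm res}$.

All entries are our evaluations of these closed formulas.

#### Results

| $q^2$ [GeV²] | Spacelike inputs [GeV²] | Single | Double | New |
|---|---|---|---|---|
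| 2 | $-1$ | 2.5 | 1.07 | **0.31** |
| 4 | $-1$ | 4.2 | 1.69 | **0.54** |
| 6 | $-1$ | 5.9 | 2.20 | **0.77** |
| 2 | $-1,\ -7$ | 0.35 | 0.15 | **0.044** |
| 4 | $-1,\ -7$ | 0.77 | 0.31 | **0.099** |
| 6 | $-1,\ -7$ | 1.41 | 0.52 | **0.18** |

*Table 1: The extrapolation error $r/\tilde f_+$ on $\Delta C_9^K$ for the benchmark $\Delta\chi$. Uncertainties of the inputs are not included.*

The gain over the double bound is a factor between 2.9 and 3.4, for any $\Delta\chi$. The gain over the single bound is a factor between 7.7 and 8.0 for the benchmark. At $q^2=4\,\mathrm{GeV}^2$, $\Delta\chi$ would have to be 44 times larger before the new error reached that of the double bound.

Errors of the inputs propagate linearly. At $q^2=4\,\mathrm{GeV}^2$, with residues taken in $s$ and all quantities in GeV units, Eq. (3.9) reads

$$h(4)=1.99\,h(-1)-1.00\,h(-7)-0.054\operatorname{Res}_{J/\psi}h-0.031\operatorname{Res}_{\psi(2S)}h+T\pm0.040 . \tag{4.2}$$

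For the double bound, the four coefficients are $1.65$, $-0.71$, $-0.075$ and $-0.078$, and the error is $\pm0.127$. The new formula amplifies errors of the spacelike inputs about a quarter more. It is less sensitive to the charmonium residues, whose phases are poorly known.

Anomalous cuts reduce $\omega$ and add to $\Delta\chi$, but Eq. (3.11) still holds. For the cut from $s_D$ to $(24.1-3.5i)\,\mathrm{GeV}^2$ used in Ref. [9], Appendix C gives $\omega>0.27$ at $q^2=4\,\mathrm{GeV}^2$. The gain over the double bound then remains above a factor of two.

The dependence on the accuracy of $\chi^{\rm res}$ is weak. Without anomalous cuts and at the same $q^2$, doubling $\chi^{\rm res}$ increases $r$ by 15%. Taking $\delta=0.1$ in Eq. (3.7) increases $r$ by a factor of 1.5.

## 5 Conclusions and Outlook

We have derived a dispersive bound on the part of the charm loop that is not fixed by the local FFs. Its moment starts at order $\alpha_s$, where it is more than 300 times smaller than the one used by GRvDV. Equation (3.6) covers all seven non-local FFs of their analysis. For $B\to K$ it reduces the truncation-free extrapolation error by about a factor of three, relative to the optimal use of the earlier bound with the same information on the subthreshold cut.

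The result rests on (A1) and (A2), and the moment is known at leading order only. Predictions at low $q^2$ also require $\Delta\chi$, which we have not derived. We have not evaluated the central values in Eq. (3.9), and we claim no new significance for the tension with the data.

Natural next steps are:

- to calculate the $\mathcal O(\alpha_s^2)$ correction to Eq. (3.2);
- to determine the physical part of $\Delta\chi$ from the measured spectra;
- to use Eq. (3.8) in a simultaneous fit of local and non-local FFs.

## Appendix A: The Three-Parton Spectral Function

### A.1 Amplitude

After a Fierz transformation, $C_1\mathcal O_1+C_2\mathcal O_2$ contains the colour-octet term $2\tilde C(\bar s\gamma_\alpha T^aP_Lb)(\bar c\gamma^\alpha T^aP_Lc)$. Its axial charm part is

$$-\tilde C\,(\bar s\gamma_\alpha T^aP_Lb)(\bar c\gamma^\alpha\gamma_5T^ac).$$

Write $[abcd]=\epsilon_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$. Let the two vector vertices of the triangle have incoming momenta $k,q$ and polarizations $e,\eta$, with $k^2=k\cdot e=0$. Put $p=k+q$ and $t=p^2$, and contract the axial index with a vector $L$. Up to a phase, the triangle with conserved vector currents and unit couplings is [16]

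$$\pi^2A=I_t\Big\{k\!\cdot\!q\,\big([ke\eta L]-[qe\eta L]\big)+k\!\cdot\!\eta\,[kqeL]-q\!\cdot\!e\,[kq\eta L]\Big\}+(I_s+I_t)\,S . \tag{A.1}$$

Here $S=s[ke\eta L]+q\!\cdot\!\eta\,[kqeL]$ and

$$(I_t,I_s)=\int d^3x\,\delta\Big(1-\sum_ix_i\Big)\frac{(x_1x_2,\ x_1x_3)}{m_c^2-x_1x_2t-x_1x_3s-i0}.$$

The Schouten identity for the five vectors $k,q,e,\eta,L$, contracted with $p$, shows that the braces equal $p\!\cdot\!L\,[kqe\eta]-S$. For $q\cdot\eta=0$ this leaves

$$\pi^2A=I_t\,p\!\cdot\!L\,[kqe\eta]+sI_s\,[ke\eta L]. \tag{A.2}$$

For an outgoing gluon we replace $k\to-k$. This changes the overall sign and gives $p=q-k$.

Now substitute $x_1=x$, $x_3=(1-x)\xi$ and $x_2=(1-x)(1-\xi)$. The denominator becomes $m_c^2-x(1-x)\sigma$. Symmetrizing in $x\leftrightarrow1-x$ yields

$$sI_s=-\frac{\mathcal T}2,\qquad tI_t+sI_s=-\frac{\mathcal L}2,\qquad\kappa(\sigma)=\int_0^1dx\,\frac{x(1-x)\sigma}{x(1-x)\sigma-m_c^2+i0}. \tag{A.3}$$

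The last integral gives Eq. (3.4). Including the colour trace $\frac12$ and the prefactor of Eq. (2.1), we obtain up to a phase

$$\langle b\bar sg^a|\eta\cdot R|0\rangle=\frac{8g_sQ_c\tilde C}{s}\,V^\alpha L^a_\alpha,\qquad V^\alpha=I_t\,p^\alpha[kqe\eta]+sI_s\,U^\alpha . \tag{A.4}$$

Here $L^a_\alpha$ is the left-handed $b\bar s$ spinor current with colour matrix $T^a$, and $U^\alpha$ is defined by $U\cdot L=[ke\eta L]$.

### A.2 Phase Space

The colour sum gives $C_FN_c=4$. The spin sum, integrated over the $b\bar s$ phase space, is

$$\int d\Phi_2\sum L^\alpha L^{\beta*}=(p^\alpha p^\beta-tg^{\alpha\beta})A_T+p^\alpha p^\beta A_L,$$

$$A_T=\frac{(1-u)^2(2+u)}{24\pi},\qquad A_L=\frac{3u(1-u)^2}{24\pi}. \tag{A.5}$$

These coefficients follow from $\Phi_2=(1-u)/8\pi$ and two contractions of the spin sum. Its trace is $-2(t-m_b^2)$, and its contraction with $p_\alpha p_\beta$ is $m_b^2(t-m_b^2)$.

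We have $p\cdot U=[kqe\eta]$ and $U^2=-(k\cdot\eta)^2$. Let $U_\perp$ be the part of $U$ orthogonal to $p$. The polarization sums are

$$\sum_{e,\eta}[kqe\eta]^2=2(k\cdot q)^2,\qquad\sum_{e,\eta}(-U_\perp^2)=2(k\cdot q)^2\Big(\frac1s+\frac1t\Big),$$

with $k\cdot q=s(1-y)/2$. Moreover, $p\cdot V=-\frac12\mathcal L\,[kqe\eta]$ and $V_\perp=-\frac12\mathcal T\,U_\perp$. Hence

$$\int d\Phi_2\sum|\langle b\bar sg|\eta\cdot R|0\rangle|^2=128\pi\alpha_sQ_c^2\tilde C^2(1-y)^2\big[A_T(1+y)|\mathcal T|^2+A_L|\mathcal L|^2\big]. \tag{A.6}$$

The remaining phase space is $s\,dy\,(1-y)/(16\pi^2)$. With the factor $1/6$ of Eq. (2.4), this gives Eq. (3.2).

### A.3 Checks

For $m_c=0$ one has $\mathcal L=1$, and Eq. (A.2) with $L=p$ reproduces the axial anomaly.

For a real photon in decay kinematics, the same amplitude gives

$$\Gamma(b\to s\gamma g)=\frac{G_F^2\alpha_e|V_{tb}V_{ts}^*|^2m_b^5}{32\pi^4}\,\frac{\alpha_s}\pi\,\tilde C^2\,\frac4{27}\int_0^1dx\,(1-x)^2|\mathcal L|^2,\qquad t=xm_b^2 .$$

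This is the known $\mathcal O_2$–$\mathcal O_2$ term $f_{22}$ of Ref. [18], integrated over all photon energies. It confirms the normalization of Eq. (A.4).

## Appendix B: Evaluation of the Moment

Changing variables to $s=m_b^2/(uy)$ gives $\chi^{\rm res}=N\,I$, where

$$N=\frac{\alpha_sQ_c^2\tilde C^2}{18\pi^3m_b^2}=1.133\times10^{-5}\ \mathrm{GeV}^{-2},$$

$$I=\int_0^1\!du\int_0^1\!dy\,\frac{y(1-y)^3(1-u)^2}{(1+uy)^3}\big[(2+u)(1+y)|\mathcal T|^2+3u|\mathcal L|^2\big]. \tag{B.1}$$

### B.1 Charm Mass

For $m_c=0$ we have $\mathcal L=1$ and

$$\mathcal T=\mathcal T_0=\frac{1-y+y\ln y}{(1-y)^2}.$$

Equation (3.4) shows that $\operatorname{Re}\kappa\ge1$ and that $|\kappa|$ decreases with $\sigma$. The weights in Eq. (3.3) are positive and $\sigma\ge t$. Therefore

$$\mathcal T_0\le|\mathcal T|\le|\kappa(t)|\,\mathcal T_0,\qquad1\le|\mathcal L|\le|\kappa(t)| . \tag{B.2}$$

Put $\zeta=4m_c^2/t\le0.36\,u$, $v=\sqrt{1-\zeta}\ge0.8$ and $\ell=\ln(4/\zeta)$. Then $\sinh\vartheta=2v/\zeta$ and $\vartheta=\ln[(1+v)^2/\zeta]\le\ell$, so

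$$|\kappa(t)|^2\le1+\tfrac54\,\zeta\ell+\tfrac{25}{64}\,\zeta^2(\ell^2+\pi^2).$$

The concave function $\zeta\ell$ lies below its tangent at $\zeta=0.1$, which gives $\zeta\ell\le0.1+2.689\,\zeta$. The function $\zeta(\ell^2+\pi^2)$ is increasing, so it is at most $5.641$ for $\zeta\le0.36$. Together these give

$$|\kappa(t)|^2\le1.125+5.57\,\zeta\le1.125+2.01\,u . \tag{B.3}$$

### B.2 Integrals

Let $d\mu$ be the positive measure in Eq. (B.1) at $m_c=0$, without the factor $(1+uy)^{-3}$. Its moments factorize:

$$m_{jn}\equiv\int d\mu\,u^j(uy)^n=(2D_{j+n}+D_{j+n+1})\,Y_n+3D_{j+n+1}\,Z_n .$$

The one-dimensional integrals are

$$D_n=\int_0^1du\,u^n(1-u)^2=\frac{2\,n!}{(n+3)!},\qquad Z_n=\int_0^1dy\,y^{n+1}(1-y)^3=\frac{6\,(n+1)!}{(n+5)!},$$

$$\begin{aligned}Y_n&=\int_0^1dy\,y^{n+1}(1+y)\Big[1-y+2y\ln y+\frac{y^2\ln^2y}{1-y}\Big]\\&=\frac1{n+2}-\frac1{n+4}-\frac2{(n+3)^2}-\frac2{(n+4)^2}+\frac2{(n+4)^3}+4\sum_{i\ge n+5}\frac1{i^3}.\end{aligned}$$

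This gives $Y_0=0.0316072$, $Y_1=0.0099128$ and $Y_2=0.0040980$. The moments are:

| | $n=0$ | $n=1$ | $n=2$ |
|---|---|---|---|
| $m_{0n}$ | 0.0362054 | 0.0036492 | 0.0006986 |
| $m_{1n}$ | 0.0113214 | 0.0016594 | 0.0003797 |

For $x\ge0$ we have $(1+x)^{-3}\le1-2.76x+3.3x^2$. To see this, note that

$$(1+x)^3(1-2.76x+3.3x^2)-1=x\,(0.24-1.98x+2.62x^2+7.14x^3+3.3x^4).$$

The last bracket is convex for $x\ge0$. Its tangent at $x=0.2$ is $0.00512+0.0304x$, which is positive.

Combining this inequality with Eqs. (B.2) and (B.3) gives

$$I\le1.125\times0.02844+2.01\times0.00800<0.0481 .$$

In the other direction, Eq. (B.2) and Jensen's inequality give

$$I\ge m_{00}\,(1+m_{01}/m_{00})^{-3}>0.0271 .$$

Multiplying by $N$ yields Eq. (3.5).

### B.3 Gluon Condensate

For a constant gluon field we have $t=s$, $\mathcal L=\kappa$ and $\mathcal T=\kappa/2$. In the rest frame of $q$, the polarization sums of Appendix A become $s\mathbf B^2$ and $2\mathbf E^2$, and the colour factor is $\frac12$. Using $\langle\mathbf B^2\rangle=-\langle\mathbf E^2\rangle=\langle G^2\rangle/4$, we find

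$$\rho_{G^2}=\frac{Q_c^2\tilde C^2\langle g_s^2G^2\rangle|\kappa|^2}{6s}\,(2A_L-A_T),$$

$$\chi_{G^2}=\frac{Q_c^2\tilde C^2\langle g_s^2G^2\rangle}{144\pi^2m_b^6}\int_0^1du\,\frac{u^2(1-u)^2(5u-2)}{(1+u)^3}\,|\kappa|^2 .$$

For $\langle\alpha_sG^2/\pi\rangle=0.012\,\mathrm{GeV}^4$ the prefactor is $3.0\times10^{-8}\,\mathrm{GeV}^{-2}$. By Eq. (B.3), the modulus of the integral is below $3\times3.14/30$. Hence $|\chi_{G^2}|<10^{-8}\,\mathrm{GeV}^{-2}$.

## Appendix C: Details on the Extrapolation Formula

### C.1 Proof

Set $\tau_E=\omega/\chi_E$ and $\tau_G=(1-\omega)/\Delta\chi$. Let $\Phi$ be the outer function with $|\Phi|^2=\tau_E|\varphi|^2$ on $E$ and $|\Phi|^2=\tau_G|\varphi|^2$ on $G$. The mean-value property of $\ln|\Phi/\varphi|$ gives

$$|\Phi(0)|^2=|\varphi(0)|^2\,\tau_E^{\omega}\,\tau_G^{1-\omega}.$$

Define the Blaschke product $P(z)=\prod_j(z-z_j)/(1-\bar z_jz)$. The ratio $\Phi/\varphi$ is bounded, so the residue theorem applies to the boundary values of $\Phi f/(zP)$ [20]:

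$$\int\frac{d\theta}{2\pi}\frac{\Phi f}P=\frac{\Phi(0)f(0)}{P(0)}+\sum_j\frac{\Phi(z_j)f(z_j)}{z_jP'(z_j)}+\sum_\psi\frac{\Phi(z_\psi)\operatorname{Res}_{z_\psi}f}{z_\psi P(z_\psi)} .$$

Solving for $f(0)$, and writing $f=g+(f-g)$ on $E$, gives Eq. (3.9) with

$$c_j=-\frac{P(0)\Phi(z_j)}{\Phi(0)z_jP'(z_j)},\qquad c_\psi=-\frac{P(0)\Phi(z_\psi)}{\Phi(0)z_\psi P(z_\psi)},\qquad T[g]=\frac{P(0)}{\Phi(0)}\int_E\frac{d\theta}{2\pi}\frac{\Phi g}P . \tag{C.1}$$

The remainder $\epsilon$ consists of the integral of $\Phi(f-g)/P$ over $E$ and that of $\Phi f/P$ over $G$. Since $|P|=1$ on the circle, the Cauchy–Schwarz inequality on each part gives

$$|\epsilon|\le\Big|\frac{P(0)}{\Phi(0)}\Big|\Big(\sqrt{\omega\,\tau_E\chi_E}+\sqrt{(1-\omega)\,\tau_G\Delta\chi}\Big)=\Big|\frac{P(0)}{\Phi(0)}\Big|=r .$$

For optimality, take $g=0$ and consider the two functions $f=\pm P/\Phi$. Both saturate Eq. (3.8), vanish at every $z_j$ and have no poles. They thus share all inputs, while their values at $z=0$ differ by $2r$. Any prediction is wrong by at least $r$ for one of them.

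### C.2 Explicit Functions for $B\to K$

Let $\nu=\sqrt{s_D-s}$, $\nu_0=\nu(q^2)$ and $\nu_+=\sqrt{s_+-s_D}$. Without anomalous cuts,

$$z=\frac{\nu-\nu_0}{\nu+\nu_0},\qquad\Omega(s)=\frac2\pi\arctan\frac\nu{\nu_+},\qquad\omega=\Omega(q^2).$$

The real part of $\Omega$ equals 1 on $E$ and 0 on $G$.

The two edges of the cut together carry the measure $\nu_0\,ds/[\pi(s-q^2)\sqrt{s-s_D}]$. On the cut, $|\nu+\sqrt{s_D-s'}|^2=s-s'$ for any $s'<s_D$. The outer functions for the weight $W$ are therefore

$$\varphi^2=\frac{\pi\nu(\nu+\nu_0)^2}{\nu_0}\,\frac{\lambda_{\rm kin}^{3/2}M_*^4}{96\pi^2\,(\nu+\sqrt{s_D})^8\,\big(\nu+\sqrt{s_D+m_b^2}\big)^6},\qquad\Phi^2=\varphi^2\,\tau_E^{\Omega}\,\tau_G^{1-\Omega}.$$

Residues in $z$ are those in $s$ multiplied by $dz/ds=-\nu_0/[\nu(\nu+\nu_0)^2]$. Table 1 follows from these values:

| $q^2$ [GeV²] | $\omega$ | $\varphi(0)^2$ [$10^{-7}$ GeV⁻²] | $z(-1\,\mathrm{GeV}^2)$ | $z(-7\,\mathrm{GeV}^2)$ | $\tilde f_+$ |
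|---|---|---|---|---|---|
| 2 | 0.423 | 5.78 | 0.0561 | 0.1398 | 0.399 |
| 4 | 0.395 | 6.49 | 0.1017 | 0.1845 | 0.408 |
| 6 | 0.362 | 7.43 | 0.1571 | 0.2383 | 0.418 |

### C.3 Anomalous Cuts

Suppose that $\operatorname{Re}\Omega\le\omega_A<1$ on all anomalous cuts. The harmonic function $(\operatorname{Re}\Omega-\omega_A)/(1-\omega_A)$ equals 1 on $E$ and is non-positive on the rest of the enlarged boundary. The maximum principle then gives, for the slit domain,

$$\omega\ge\frac{\Omega(q^2)-\omega_A}{1-\omega_A}.$$

In the $\nu$ plane, the set $\operatorname{Re}\Omega\le\omega_A$ is a circular segment, and hence convex. The cut of Ref. [9] is the straight line from $\nu=0$ to $\nu=(0.54+3.24i)\,$GeV. At its endpoint $\operatorname{Re}\Omega=0.16$, so we may take $\omega_A=0.16$. This gives $\omega>0.27$ at $q^2=4\,\mathrm{GeV}^2$.

## References

[1] N. Gubernari, M. Reboud, D. van Dyk and J. Virto, JHEP 09 (2022) 133, arXiv:2206.03797.

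[2] N. Gubernari, D. van Dyk and J. Virto, JHEP 02 (2021) 088, arXiv:2011.09813.

[3] M. Beneke, T. Feldmann and D. Seidel, Nucl. Phys. B 612 (2001) 25, hep-ph/0106067.

[4] A. Khodjamirian, T. Mannel, A. A. Pivovarov and Y.-M. Wang, JHEP 09 (2010) 089, arXiv:1006.4945.

[5] C. Bobeth, M. Chrzaszcz, D. van Dyk and J. Virto, Eur. Phys. J. C 78 (2018) 451, arXiv:1707.07305.

[6] B. Grinstein and D. Pirjol, Phys. Rev. D 70 (2004) 114005, hep-ph/0404250.

[7] M. Beylich, G. Buchalla and T. Feldmann, Eur. Phys. J. C 71 (2011) 1635, arXiv:1101.5118.

[8] H. M. Asatrian, C. Greub and J. Virto, JHEP 04 (2020) 012, arXiv:1912.09099.

[9] A. Gopal and N. Gubernari, Phys. Rev. D 111 (2025) L031501, arXiv:2412.04388.

[10] S. Simula and L. Vittorio, arXiv:2509.00412.

[11] N. Gubernari, arXiv:2605.26213.

[12] M. Ciuchini, M. Fedele, E. Franco, A. Paul, L. Silvestrini and M. Valli, Phys. Rev. D 107 (2023) 055036, arXiv:2212.10516.

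[13] S. Mutke, M. Hoferichter and B. Kubis, JHEP 07 (2024) 276, arXiv:2406.14608.

[14] M. Hoferichter, B. Kubis and S. Mutke, arXiv:2604.01284.

[15] C. G. Boyd, B. Grinstein and R. F. Lebed, Nucl. Phys. B 461 (1996) 493, hep-ph/9508211.

[16] L. Rosenberg, Phys. Rev. 129 (1963) 2786; S. L. Adler, Phys. Rev. 177 (1969) 2426.

[17] H. H. Asatryan, H. M. Asatrian, C. Greub and M. Walker, hep-ph/0204341.

[18] K. Chetyrkin, M. Misiak and M. Münz, Phys. Lett. B 400 (1997) 206, hep-ph/9612313.

[19] K. Miller, SIAM J. Math. Anal. 1 (1970) 52.

[20] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press (1970).

[21] LHCb collaboration, arXiv:2603.12477.
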